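\documentclass[a4paper,12pt]{article}

\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\mm}{\mathit{maximin}}
\newcommand{\mms}{\mathit{MMS}}
\newcommand{\supp}{\mathit{supp}}

\begin{document}
\sloppy

\title{The Maximin Support Method: A Short Proof That the Newest Candidate Is Least Supported}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The analysis of the maximin support method rests on a theorem of S\'anchez-Fern\'andez, Fern\'andez Garc\'{\i}a, Fisteus, and Brill: whenever the method tries out a new candidate, every optimal distribution of the votes leaves that candidate among the least supported. The original proof relies on linear programming duality. We prove the theorem in a few lines, by taking a weighted average of two distributions. No duality, flow argument, or auxiliary lemma is needed. We also give short derivations of the axiomatic properties of the method, including proportional justified representation.
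\end{abstract}

\section{Introduction}
\label{sec:intro}

In an approval-based multiwinner election, voters name the candidates that they find acceptable, and a committee of a given size is formed from this information. In many applications, ranging from parliaments to the selection of validators in a blockchain \citep{CS21}, the committee should reflect the electorate proportionally.

The \emph{maximin support method} of \citet{SFFB16} pursues this goal by letting voters split their votes among the candidates they approve.\footnote{Their paper later appeared in a conference version and in a journal version \citep{SFFB21,SFFB24}. Theorem numbers and descriptions of proofs refer to the arXiv version, which is the one whose proofs we have examined.} Seats are filled one at a time. To evaluate a candidate, the method adds her to the current winners, splits the votes so that the smallest support in the enlarged set is as large as possible, and records how much she receives.

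There are usually many optimal ways of splitting the votes, so it is not even clear that this defines a voting rule. The central result of \citet[Theorem~1]{SFFB16} settles the matter: the candidate under evaluation always receives exactly the smallest support. The method is therefore well defined, and it is the greedy algorithm for maximizing the smallest support. The original proofs of the D'Hondt extension property, support monotonicity, and proportional representation all depend on this fact. Later work takes the greedy description as the definition of the method \citep{CS21,BP24}.

In this note we show that the theorem follows from one elementary observation. If one distribution has a surplus at the new candidate, and another has a surplus at all the previous winners, then a suitable weighted average has a surplus everywhere.

Sections~\ref{sec:prelim} and~\ref{sec:support} fix the notation. Section~\ref{sec:mms} contains the theorem and its proof, and Section~\ref{sec:axioms} derives the axiomatic properties from it. We relate the proof to earlier arguments in Section~\ref{sec:comp} and close in Section~\ref{sec:concl}.

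\section{Preliminaries}
\label{sec:prelim}

An \emph{election} $\sigma=(N,C,\mathcal{A},k)$ consists of a set $N$ of $n\ge 1$ voters, a finite set $C$ of candidates, a list $\mathcal{A}=(A_i)_{i\in N}$ of approval ballots $A_i\subseteq C$, and a number of seats $k$ with $1\le k\le |C|$. A \emph{voting rule} selects $k$ winners in every election. Ties are resolved by a fixed priority order on the candidates. For $D\subseteq C$ and $c\in C$, we abbreviate $D\cup\{c\}$ to $D+c$.

\section{A Model of Support}
\label{sec:support}

A \emph{distribution} is a function $f:N\times C\to[0,1]$ such that $f(i,c)=0$ whenever $c\notin A_i$, and $\sum_{c\in C}f(i,c)\le 1$ for every voter $i$. It gives candidate $c$ the \emph{support}
\[
\supp_f(c)=\sum_{i\in N}f(i,c).
\]
The distributions form a nonempty compact convex set, and support is linear in $f$. For nonempty $D\subseteq C$, let
\[
\mm(D)=\max_f\,\min_{c\in D}\supp_f(c).
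\]
We call $f$ \emph{optimal for $D$} if it gives at least $\mm(D)$ to every member of $D$.

\citet{SFFB16} use functions on $N\times D$ only, and they require each voter who approves a member of $D$ to spend her entire vote. Padded with zeros, such a function is a distribution in our sense. Conversely, given a distribution, we can discard its entries outside $D$ and let each voter who approves a member of $D$ give the rest of her vote to one such member. This lowers no support in $D$. The two conventions therefore give the same value of $\mm(D)$, and every function that is optimal in their sense is optimal in ours. In particular, Theorem~\ref{th:main} below contains their theorem.

\section{The Maximin Support Method}
\label{sec:mms}

The method starts from $W^0=\emptyset$. In iteration $j$ it picks, for every $x\in C\setminus W^{j-1}$, an arbitrary distribution $f_x$ that is optimal for $W^{j-1}+x$, and it assigns to $x$ the \emph{score} $\supp_{f_x}(x)$. Adding a candidate with the highest score to $W^{j-1}$ gives $W^j$. The outcome is $\mms(\sigma)=W^k$. Since the iterations do not depend on $k$, we may continue them until $W^{|C|}=C$.

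\begin{theorem}[\citealp{SFFB16}]
\label{th:main}
For every $j\in\{0,\dots,|C|-1\}$, every $c\in C\setminus W^j$, and every distribution $f$ that is optimal for $W^j+c$,
\[
\supp_f(c)=\mm(W^j+c).
\]
\end{theorem}

\begin{proof}
We use induction on $j$. The case $j=0$ is the definition of $\mm(\{c\})$. Let $j\ge 1$, write $t=\mm(W^j+c)$, and suppose that $\supp_f(c)>t$.

Then $\mm(W^{j-1}+c)>t$, since otherwise $f$ would be optimal for $W^{j-1}+c$ and the induction hypothesis would give $\supp_f(c)\le t$. By the induction hypothesis again, each candidate $x$ has score $\mm(W^{j-1}+x)$ in iteration~$j$. The winner of that iteration scored at least as much as $c$, so $\mm(W^j)>t$.

Let $g$ be optimal for $W^j$, and choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)\supp_f(c)>t$. The distribution $(1-\varepsilon)f+\varepsilon g$ gives more than $t$ to $c$. It also gives more than $t$ to each member of $W^j$, who receives at least $t$ under $f$ and more than $t$ under $g$. This contradicts the definition of $t$.
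\end{proof}

Thus the choice of the distributions $f_x$ is irrelevant, and iteration $j$ selects a candidate $x$ maximizing $\mm(W^{j-1}+x)$. Each of these values is the optimum of a linear program of polynomial size: maximize $s$ over all distributions $f$, subject to $\supp_f(y)\ge s$ for all $y\in W^{j-1}+x$. As \citet{SFFB16} note, the method therefore runs in polynomial time \citep{Kha79}.

The proof uses only two features of the setting: the winners are chosen by highest score, and the attainable support vectors form a compact convex subset of $\mathbb{R}_{\ge0}^C$. It applies unchanged to weighted voters and to any tie-breaking rule. The following example shows that neither the choice by highest score nor convexity can be dropped.

\begin{example}
Let one voter approve $\{a\}$ and two voters approve $\{b\}$. If we seated $a$ first, against the scores, then $b$ could receive $2$ in a distribution that is optimal for $\{a,b\}$, although $\mm(\{a,b\})=1$.

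Now let three voters approve $\{a,b\}$, and forbid splitting a vote. Candidate $a$ wins the first seat by priority. The best attainable smallest support in $\{a,b\}$ is $1$, and it is attained by giving one vote to $a$ and two votes to $b$.
\end{example}

\section{Axiomatic Properties of the Method}
\label{sec:axioms}

For completeness, we now derive the four axiomatic guarantees of \citet{SFFB16} from Theorem~\ref{th:main}.

\subsection{D'Hondt Extension}

In a \emph{party-list election}, $C$ is partitioned into parties $P_1,\dots,P_p$, each with at least $k$ candidates, and every ballot is one of the parties. Let $v_r$ be the number of ballots equal to $P_r$. The \emph{D'Hondt method} repeatedly awards a seat to a party maximizing $v_r/(x_r+1)$, where $x_r$ is the number of seats that $P_r$ already holds.

\begin{theorem}
In party-list elections, the maximin support method allocates seats according to the D'Hondt method.
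\end{theorem}

\begin{proof}
Let $c\in P_r\setminus W^j$. Sharing the votes of each party equally among its members in $W^j+c$ is optimal for this set, because in any distribution some member receives at most the equal share. Hence the score of $c$ is $v_r/(|W^j\cap P_r|+1)$, and by Theorem~\ref{th:main} every other optimal distribution gives the same score.
\end{proof}

\subsection{House Monotonicity}

A rule is \emph{house monotonic} if no winner loses her seat when $k$ grows by one. The maximin support method has this property because $W^k\subset W^{k+1}$.

\subsection{Support Monotonicity}

The next axiom is due to \citet{SF19}.

\begin{definition}
A rule $R$ is \emph{weakly support monotonic} if $R(\sigma')\cap G\ne\emptyset$ whenever $\emptyset\neq G\subseteq R(\sigma)$ and $\sigma'$ arises from $\sigma$ in one of two ways: a new voter with ballot $G$ joins, or a voter who approved nobody in $G$ adds $G$ to her ballot.
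\end{definition}

\begin{theorem}
The maximin support method is weakly support monotonic.
\end{theorem}

\begin{proof}
Write $m$ and $m'$ for $\mm$ in $\sigma$ and in $\sigma'$. We have $m'(D)\ge m(D)$ for all nonempty $D$, with equality if $D\cap G=\emptyset$. Suppose that $\mms(\sigma')\cap G=\emptyset$. If one of the $k$ iterations for $\sigma'$ adds $w$ to the set $W$, then Theorem~\ref{th:main} gives
\[
m(W+w)=m'(W+w)\ge m'(W+x)\ge m(W+x)\qquad\text{for all }x\notin W.
\]
If the two ends are equal for some $x\neq w$, then $x$ was tied with $w$ in $\sigma'$, so $w$ has priority over $x$. Hence $w$ is also the candidate added to $W$ in $\sigma$. By induction, $\mms(\sigma)=\mms(\sigma')$, which contradicts $\emptyset\ne G\subseteq\mms(\sigma)$.
\end{proof}

\subsection{Proportional Representation}

For a set $W$ of winners and a group $N^*\subseteq N$, the \emph{representatives} of $N^*$ are the members of $W\cap\bigcup_{i\in N^*}A_i$. The following axiom comes from \citet{PJR17}.

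\begin{definition}
A rule satisfies \emph{proportional justified representation (PJR)} if, in every election and for every $\ell\in\{1,\dots,k\}$, each group of at least $\ell n/k$ voters with at least $\ell$ commonly approved candidates has at least $\ell$ representatives.
\end{definition}

\begin{theorem}
\label{th:pjr}
Let $W=\mms(\sigma)$. If a group $N^*$ has $r$ representatives and all its members approve some $c\notin W$, then $|N^*|\le (r+1)\frac{n}{k+1}$. Consequently, the maximin support method satisfies PJR.
\end{theorem}

\begin{proof}
Let $t=\mm(W)$. Scale down the entries of an optimal distribution for $W$ so that each winner receives exactly $t$ and nobody else receives anything. Then let the voters in $N^*$ give the unused parts of their votes to $c$, and call the result $f$. These voters spend at most $rt$ on winners, so $\supp_f(c)\ge|N^*|-rt$.

We claim that $\supp_f(c)\le t$. Otherwise, since $\mm(W+c)\le t$, the distribution $f$ would be optimal for $W+c$ and would contradict Theorem~\ref{th:main}. Hence $|N^*|\le(r+1)t$. The $k-r$ winners who do not represent $N^*$ draw all their support from the other voters, so $(k-r)t\le n-|N^*|$. Together,
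\[
(k-r)|N^*|\le(r+1)(k-r)t\le(r+1)(n-|N^*|),
\]
which rearranges to the stated bound.

Now consider a group as in the definition of PJR. If all of its commonly approved candidates win, it has at least $\ell$ representatives. If not, the bound gives $\ell n/k\le(r+1)n/(k+1)$, so $r+1>\ell$, that is, $r\ge\ell$.
\end{proof}

\section{Comparison With Earlier Arguments}
\label{sec:comp}

\subsection{The Proof by Duality}

The original proof of Theorem~\ref{th:main} has two stages. The first forms the dual of the linear program for $\mm(D)$. Using strong duality and complementary slackness, it shows that deleting a candidate with surplus support does not change $\mm(D)$. The second stage is an induction on $j$. It applies this deletion lemma, redistributes the support of the most recent winner, and treats two cases according to whether the result is optimal.

We owe to \citet{SFFB16} the induction on $j$ and the idea of comparing $c$ with the winner of the preceding iteration. Our contribution is to finish with a weighted average, after which the dual program, the deletion lemma, and the two cases are no longer needed. Moving slightly towards a strictly feasible point is, of course, a standard device in convex optimization.

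\subsection{Flows and Prices}

\citet{CS21} show that $\mm(D)$ is the minimum, over nonempty $S\subseteq D$, of the number of voters who approve a member of $S$ divided by $|S|$. They also use flow decomposition to prove that the method approximates the best attainable maximin value within a factor of two. Our proof needs neither this min-max formula nor flows, and it does not address the approximation guarantee.

Letting voters keep part of their vote follows \citet{CS21} and the price systems of \citet{PS20}. The maximin support method is known to be priceable (see \citealp{BP24}), and the counting in Theorem~\ref{th:pjr} is essentially the argument by which \citet{PS20} deduce PJR from priceability. The bound in that theorem requires only one commonly approved loser, as in the axiom PJR+ of \citet{BP23}, and it involves the Droop quota $n/(k+1)$, as in the axioms of \citet{CE25}. We state it because it takes no extra work, and we do not claim it as new.

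\section{Conclusions}
\label{sec:concl}

We have shown that the central theorem on the maximin support method follows from a single induction and a single weighted average, and that the axiomatic guarantees of the method follow from it in a paragraph each. Because the argument depends only on convexity, the theorem also holds when the distributions are subject to further closed convex constraints, such as a cap on what one voter may give to one candidate. It would be interesting to know which proportionality guarantees such variants retain.

\end{document}
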